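\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\B{{\mathcal B}}
\def\G{{\mathcal G}}
\def\Orb{{\mathcal O}}
\def\n{{\mathfrak n}}
\def\car{\operatorname{char}}

\begin{document}

\title{On universal gradings, normal bases and flag generated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We call a linear category flag generated if it is generated by finite-dimensional spaces of morphisms having a complete flag which all gradings and all automorphisms respect. We prove that a connected flag generated category has a universal grading if the characteristic is zero, or large with respect to the depth of the flags. In depth one the field is arbitrary, and this case contains the theorem of Cibils, Redondo and Solotar on Schurian generated categories. It follows that in characteristic zero every connected bound quiver without multiple arrows has a universal grading, and a presentation whose fundamental group maps onto that of any other presentation. For finite quivers with at most two parallel arrows, over an algebraically closed field of characteristic zero, being flag generated is also necessary.
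\end{abstract}

\section{Introduction}

Let $k$ be a field and let $\B$ be a small connected $k$-category. The Galois coverings of $\B$ correspond to its connected gradings by groups, and these groups together determine the intrinsic fundamental group $\Pi_1(\B,b_0)$ of Cibils, Redondo and Solotar. A connected grading is universal if it has exactly one morphism to each connected grading. Such a grading need not exist. When it does, its structural group is $\Pi_1(\B,b_0)$.

The main theorem of \cite{CRS14} provides a universal grading when $\B$ is Schurian generated, that is, generated by its one-dimensional morphism spaces. The generators are then homogeneous for all gradings at once. For a quiver with admissible relations this hypothesis excludes loops, and more generally any arrow which is parallel to another non-zero path.

The closest results outside this class are due to Le Meur, and concern finite quivers with neither oriented cycles nor multiple arrows. He obtains a Galois covering which dominates all the others in two cases: when the characteristic is zero and the quiver has no double bypass \cite{LM05,LM07}, and when the relations are monomial \cite{LM08}. F.~Xu proposed a statement removing the hypothesis on double bypasses, which Bustamante and Castonguay refuted by an example with double arrows \cite{BC}.

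In this paper homogeneous generators are replaced by flags. A subspace of morphisms is characteristic if it is graded for every grading and stable under every automorphism. The category is flag generated if it is generated by finite-dimensional spaces having a complete flag of characteristic subspaces. Our main result, Theorem \ref{main}, states that \emph{a connected flag generated category has a universal grading if $\car k=0$, or if it has depth at most $d$ and $\car k>3(d-1)$.} There may be infinitely many objects, and the morphism spaces may be infinite-dimensional. Schurian generated categories have depth one, so the theorem of \cite{CRS14} is recovered over every field.

The principal application is Theorem \ref{quiver}: \emph{in characteristic zero, if $Q$ is a connected locally finite quiver without multiple arrows, then $kQ/I$ has a universal grading for every admissible ideal $I$.} Moreover $\Pi_1$ is the fundamental group of one presentation, and it maps onto the fundamental group of every other one. Loops, oriented cycles, double bypasses and arbitrary relations are allowed, and no other quiver has a universal grading for all $I$. The theorem also holds in characteristic $p$ if the Loewy length is less than $p$, and this bound is sharp. It does not cover the result of \cite{LM08} in small characteristic.

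We also prove a partial converse, Theorem \ref{converse}. Over an algebraically closed field of characteristic zero, a finite bound quiver with at most two parallel arrows has a universal grading \emph{if and only if} it is flag generated. This applies in particular to all basic connected tame algebras. We do not know whether the bound on the number of arrows can be removed.

For gradings by abelian groups, results of this kind come from the conjugacy of maximal diagonalizable groups of automorphisms, see \cite{Mo,EK}, and see \cite{BR} for the relation between maximal tori and fundamental groups. Gradings by arbitrary groups are not given by groups of automorphisms, so we proceed differently. The unipotent group of the flags acts on the structure constants of $\B$. We use Pukanszky's classical normal form for the orbits of a unipotent group, namely the point whose coordinates vanish at the jump indices, see \cite[Section 3.1]{CG}. The new observation is that this single point is homogeneous for the degrees attached to every grading. All that we need about the normal form is proved below.

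Section \ref{flags} introduces flag generated categories. The normal form is studied in Section \ref{normal} and the main theorem is proved in Section \ref{universal}. Sections \ref{quivers} and \ref{necessity} deal with quivers and with the converse. We end with two computations and with examples showing that a hypothesis on the characteristic is needed.

\section{Flag generated categories}\label{flags}

We begin with the notions from \cite{CRS14} which will be used, and then we define characteristic subspaces and flag bases.

\subsection{Gradings and their morphisms}

From now on $\B$ is a small connected $k$-category with non-zero identities, $b_0$ is a base object, and ${}_{b'}\B_b$ is the space of morphisms from $b$ to $b'$. By an \textbf{automorphism} we always mean a $k$-linear automorphism of $\B$ fixing every object.

A \textbf{grading} $X$ with structural group $\Gamma(X)$ consists of decompositions ${}_{b'}\B_b=\bigoplus_{s\in\Gamma(X)}X^s{}_{b'}\B_b$ for which degrees multiply under composition. Homogeneous morphisms are non-zero by convention. A \textbf{homogeneous walk} is a formal concatenation $w=f_n^{\epsilon_n}\cdots f_1^{\epsilon_1}$ of homogeneous morphisms, where $\epsilon_i=\pm1$ and the exponent $-1$ exchanges source and target. Its degree is $(\deg_Xf_n)^{\epsilon_n}\cdots(\deg_Xf_1)^{\epsilon_1}$. The grading is \textbf{connected} if the degrees of the closed homogeneous walks at $b_0$ exhaust $\Gamma(X)$.

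\begin{defi}[\cite{CRS14}]
Let $X$ and $Y$ be connected gradings. A \textbf{morphism} $\mu:X\to Y$ is a group map $\Gamma(X)\to\Gamma(Y)$ for which some automorphism $J$ sends $X$-homogeneous morphisms to $Y$-homogeneous ones and satisfies $\deg_YJ(w)=\mu(\deg_Xw)$ for all closed $X$-homogeneous walks $w$ at $b_0$. A connected grading is \textbf{versal} if it has a morphism to each connected grading, and \textbf{universal} if moreover these morphisms are unique.
\end{defi}

By \cite[Sections 2.3 and 4]{CRS14}, if $U$ is universal then $\Pi_1(\B,b_0)\simeq\Gamma(U)$.

\begin{lem}\label{basic}
\begin{enumerate}
\item For each grading there is a connected grading with the same homogeneous morphisms and the same degrees of closed walks at $b_0$.
\item If $\B$ has a universal grading, then the identity is the only endomorphism of a connected grading.
\end{enumerate}
\end{lem}

\begin{proof}
Choose homogeneous walks $v_b$ from $b_0$ to $b$, with $v_{b_0}$ the identity. Give a homogeneous $f\in{}_{b'}\B_b$ the degree of $v_{b'}^{-1}fv_b$, and keep as structural group the degrees of the closed walks at $b_0$. This proves the first part.

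Let $U$ be universal and let $\mu_X:U\to X$ be given by $J$. An $X$-homogeneous morphism $f$ is the sum of the images of the $U$-components of $J^{-1}(f)$. These images are $X$-homogeneous, so one of them has the degree of $f$. Hence $\mu_X$ is surjective. An endomorphism $\mu$ of $X$ satisfies $\mu\mu_X=\mu_X$, therefore it is the identity.
\end{proof}

\subsection{Characteristic flags}

\begin{defi}
A subspace $S\subseteq{}_{b'}\B_b$ is \textbf{characteristic} if it is stable under all automorphisms and is a graded subspace for all gradings. It is \textbf{flagged} if there are characteristic subspaces $0=S_0\subset S_1\subset\dots\subset S_n=S$ with $\dim S_i=i$. The category is \textbf{flag generated} if its flagged subspaces generate it as a $k$-category.
\end{defi}

Sums and intersections of characteristic subspaces are characteristic. If $S$ and $S'$ are characteristic and composable, then so is the span $S'S$ of the compositions. Whole morphism spaces and the lines $k1_b$ are characteristic as well.

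\begin{lem}
In a flag generated category every morphism lies in a flagged subspace.
\end{lem}

\begin{proof}
The lines $k1_b$ are flagged, so it is enough to treat $S+S'$ and $S'S$ for flagged $S$ and $S'$. For the sum use the $S_i$ followed by the $S+S'_j$. For the composition use the spaces $S'_{j-1}S+S'_jS_i$ in the lexicographic order of $(j,i)$. In both chains the dimension grows by at most one at each step.
\end{proof}

In each morphism space put $F_0=0$, and let $F_i$ be the sum of all the characteristic subspaces of the form $F_{i-1}+kf$. A flag as above satisfies $S_i\subseteq F_i$. Hence the $F_i$ exhaust the morphism spaces of a flag generated category. Such a category has \textbf{depth at most $d$} if $F_d={}_{b'}\B_b$ for all $b$ and $b'$.

\begin{rem}\label{SG}
The morphism spaces of a Schurian generated category are spanned by identities and by compositions of one-dimensional morphism spaces. They are sums of characteristic lines, so the category is flag generated of depth one.
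\end{rem}

\begin{defi}
A \textbf{flag basis} is a disjoint union $E$ of bases of the morphism spaces, together with a partial order $\preceq$ in which only parallel morphisms are comparable, such that for each $e\in E$ the span $L_e$ of $\{e'\mid e'\preceq e\}$ is finite-dimensional and characteristic.
\end{defi}

\begin{lem}\label{basis}
A flag generated category has a flag basis. If the depth is at most $d$, the basis can be chosen so that its chains have at most $d$ elements.
\end{lem}

\begin{proof}
In each morphism space choose a basis $E_i$ of $F_i$ modulo $F_{i-1}$ made of elements $e$ for which $F_{i-1}+ke$ is characteristic. Let $E$ be the union of these sets. For $e\in E_i$ let $C(e)$ be the least characteristic subspace containing $e$. It is finite-dimensional and lies in $F_{i-1}+ke$. Write $e'\to e$ if $e'\ne e$ occurs in the expansion of an element of $C(e)$. There are finitely many such $e'$, and each belongs to some $E_j$ with $j<i$. The transitive closure $\prec$ of this relation is therefore a strict order in which each element has finitely many predecessors, and its chains are as required. Finally $L_e=\sum_{e'\preceq e}C(e')$ is characteristic.
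\end{proof}

Let $E$ be a flag basis and let $X$ be a grading. The span $L_e^-$ of $\{e'\mid e'\prec e\}$ is characteristic, so $L_e/L_e^-$ is a graded line. We denote its degree by $|e|_X$. Two facts follow at once:
\begin{itemize}
\item the component $e^X$ of $e$ of degree $|e|_X$ belongs to $e+L_e^-$;
\item every $X$-homogeneous element of $L_e\setminus L_e^-$ has degree $|e|_X$.
\end{itemize}
An automorphism $J$ preserves $L_e$ and $L_e^-$. Consequently
\begin{equation}\label{rigid}
\deg_XJ(e)=|e|_X\quad\text{whenever $J(e)$ is $X$-homogeneous.}
\end{equation}

\section{Normal bases}\label{normal}

\begin{defi}
A flag basis $E$ is \textbf{normal} if for each grading $X$ there is an automorphism $J$ such that $J(e)$ is $X$-homogeneous for all $e\in E$.
\end{defi}

In this section we fix a flag basis $E$. Our aim is to make it normal by a unitriangular change of basis.

\subsection{The action on structure constants}

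Let $\n$ be the set of families $\xi$ of linear endomorphisms of the morphism spaces such that $\xi(e)\in L_e^-$ for all $e\in E$. It is an algebra without unit whose elements are nilpotent on each $L_e$. Hence $N=1+\n$ is a group.

A \textbf{triple} is an element $(c,e,f)\in E^3$ such that $ef$ is defined and $c$ is parallel to it. A \textbf{law} is a family $x$ of bilinear maps ${}_{b''}\B_{b'}\times{}_{b'}\B_b\to{}_{b''}\B_b$. Its coordinates are defined by $x(e,f)=\sum_cx_{(c,e,f)}\,c$. We denote by $m$ the composition law of $\B$. Triples are ordered by
$$(c',e',f')\preceq(c,e,f)\iff c\preceq c',\ \ e'\preceq e,\ \ f'\preceq f.$$
Let $T$ be the set of triples which are greater than or equal to some triple in the support of $m$. For fixed $e$ and $f$ only finitely many $c$ satisfy $(c,e,f)\in T$. It follows that each element of $T$ has finitely many predecessors in $T$, and that the space $W$ of laws supported in $T$ is the full product $k^T$. We write $\delta_t$ for its coordinate vectors.

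\begin{defi}
The flag basis is \textbf{short} if $\car k=0$, or if $\car k=p>0$ and all chains in $E$ and in $T$ have at most $p$ elements.
\end{defi}

An operator $D$ on $W$ is \textbf{strictly triangular} if each coordinate $(Dx)_t$ is a fixed linear combination of the $x_s$ with $s\prec t$. For $\xi\in\n$ the operators
$$A_\xi x=\xi\circ x,\qquad B_\xi x=x(\xi-,-),\qquad C_\xi x=x(-,\xi-)$$
preserve $W$, are strictly triangular and commute with each other. We put $D_\xi=A_\xi-B_\xi-C_\xi$, so that $D_\xi m$ is the Hochschild coboundary of $\xi$ up to sign. The group $N$ acts linearly on $W$ by
$$g\cdot x=g\circ x(g^{-1}-,g^{-1}-)=(1+A_{g-1})(1+B_{g^{-1}-1})(1+C_{g^{-1}-1})x,$$
and $x\mapsto g\cdot x-x$ is strictly triangular. Let $\Orb$ be the orbit of $m$. The coordinates of $u^{-1}\cdot m$ are the structure constants of $\B$ in the basis $u(E)$.

We fix a well-ordering $<$ of $T$ extending $\prec$. One is obtained by sorting the triples first by their number of predecessors. The \textbf{leading index} of a non-zero $x\in W$ is the least element of its support. We write $x\equiv_ty$ if $x_s=y_s$ for all $s\le t$. By triangularity $N$ preserves leading indices and the relations $\equiv_t$, and $g\cdot\delta_t\equiv_t\delta_t$ for $g\in N$.

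\begin{lem}\label{exp}
Assume that $E$ is short. The exponential series, truncated below degree $p$ if $\car k=p>0$, is a bijection $\exp:\n\to N$. If $x\in W$ and $(D_\xi x)_s=0$ for all $s<t$, then
$$\exp(\xi)\cdot x\equiv_tx+D_\xi x.$$
\end{lem}

\begin{proof}
In characteristic zero the exponential and logarithmic series are finite on each $L_e$ and on each coordinate of $W$. They are mutually inverse, and
$$\exp(\xi)\cdot x=\exp(A_\xi)\exp(-B_\xi)\exp(-C_\xi)x=\exp(D_\xi)x.$$
In characteristic $p$, a product of $p$ elements of $\n$ is zero, and so is a product of $p$ strictly triangular operators. The formal identities just used hold for the truncated series in $\mathbb Z_{(p)}[a,b,c]/(a,b,c)^p$, so the same conclusions hold. Finally $D_\xi^ix\equiv_t0$ for $i\ge2$, because $D_\xi$ is strictly triangular.
\end{proof}

\subsection{Pivots}

A triple is a \textbf{pivot} if it is the leading index of $D_\xi m$ for some $\xi\in\n$. Let $P$ be the set of pivots. Since $g\cdot D_\xi m=D_{g\xi g^{-1}}(g\cdot m)$, the same set is obtained if $m$ is replaced by any $x\in\Orb$.

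\begin{lem}\label{unique}
If $E$ is short, then at most one point of $\Orb$ vanishes on $P$.
\end{lem}

\begin{proof}
Let $x$ and $y=\exp(\xi)\cdot x$ be distinct points of $\Orb$. By Lemma \ref{exp} we have $D_\xi x\ne0$, and at its leading index $t$ we have $y_t-x_t=(D_\xi x)_t\neq0$. Thus $x$ and $y$ differ at a pivot.
\end{proof}

The finiteness assertion in the next lemma is what allows us to treat infinite categories.

\begin{lem}\label{dual}
Let $x\in\Orb$. There is a family $(\xi_t)_{t\in P}$ in $\n$ such that $D_{\xi_t}x\equiv_t\delta_t$ and such that, for each $e\in E$, all but finitely many $\xi_t$ vanish on $L_e$.
\end{lem}

\begin{proof}
Matrix coefficients identify $\n$ with the dual of the vector space $M$ having as basis the pairs $e'\prec e$. The form $\xi\mapsto(D_\xi x)_t$ involves finitely many coefficients, so it is the evaluation at some $\rho_t\in M$. A triple $t$ is a pivot exactly when $\rho_t$ is outside the span of the $\rho_s$ with $s<t$. Hence $(\rho_t)_{t\in P}$ is linearly independent. By transfinite induction each $\rho_s$ is a combination of the $\rho_r$ with $r\in P$ and $r\le s$.

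Complete $(\rho_t)_{t\in P}$ to a basis of $M$, and let $\xi_t\in M^*=\n$ be the coordinate form of $\rho_t$. It takes the value $1$ on $\rho_t$ and vanishes on $\rho_s$ for all $s<t$, which means that $D_{\xi_t}x\equiv_t\delta_t$. Each element of $M$ is annihilated by all but finitely many $\xi_t$, and the restriction of $\xi_t$ to $L_e$ is determined by finitely many coefficients.
\end{proof}

\subsection{Reduction in the presence of a grading}

Let $X$ be a grading. We denote by $T_X$ the set of $(c,e,f)\in T$ such that
\begin{equation}\label{homog}
|c|_X=|e|_X\,|f|_X.
\end{equation}
Each $\xi\in\n$ splits as $\xi^0+\xi^1$, where $\xi^0$ retains the matrix coefficients at the pairs $e'\prec e$ with $|e'|_X=|e|_X$. The elements $1+\xi^0$ form a subgroup $N_X$ of $N$, which preserves the space of laws supported in $T_X$.

\begin{lem}\label{split}
If $x$ is supported in $T_X$, then $D_{\xi^0}x$ is obtained from $D_\xi x$ by erasing the coordinates outside $T_X$.
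\end{lem}

\begin{proof}
A triple in the support of $D_{\xi^0}x$ or of $D_{\xi^1}x$ arises from a triple in the support of $x$ by changing exactly one entry. For $\xi^0$ the degree of this entry is unchanged, so \eqref{homog} still holds. For $\xi^1$ the degree changes. In a group any two of the terms of \eqref{homog} determine the third, so \eqref{homog} now fails.
\end{proof}

\begin{pro}\label{reduce}
Assume that $E$ is short, and let $x\in\Orb$ be supported in $T_X$. There exists $g\in N_X$ such that $g\cdot x$ vanishes on $P$.
\end{pro}

\begin{proof}
Take the family of Lemma \ref{dual}. For $t\in P\cap T_X$, Lemma \ref{split} gives $D_{\xi_t^0}x\equiv_t\delta_t$. By Lemma \ref{exp},
\begin{equation}\label{step}
\exp(\lambda\xi_t^0)\cdot x\equiv_tx+\lambda\delta_t\qquad(\lambda\in k).
\end{equation}
Given scalars $\lambda_t$, consider the product
$$g=\prod_{t\in P\cap T_X}\exp(\lambda_t\xi_t^0),$$
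with indices increasing from left to right. On each $L_e$ all but finitely many factors are the identity, so $g$ is a well defined element of $N_X$. The same holds for the partial products $g_{<t}$ and $g_{>t}$. We choose the scalars by transfinite recursion, setting $\lambda_t=-(g_{<t}\cdot x)_t$.

Fix $t\in P\cap T_X$. By \eqref{step}, each factor $h$ of $g_{>t}$ satisfies $h\cdot x\equiv_tx$, hence so does each finite product of these factors. A given coordinate of $h\cdot x$ depends only on the restrictions of $h\in N$ to finitely many spaces $L_e$. Therefore $g_{>t}\cdot x\equiv_tx$, and
$$g\cdot x\ \equiv_t\ g_{<t}\exp(\lambda_t\xi_t^0)\cdot x\ \equiv_t\ g_{<t}\cdot(x+\lambda_t\delta_t)\ \equiv_t\ g_{<t}\cdot x+\lambda_t\delta_t.$$
It follows that $(g\cdot x)_t=0$. At the pivots outside $T_X$ there is nothing to prove, since $g\cdot x$ is supported in $T_X$.
\end{proof}

\begin{thm}\label{normalbasis}
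Let $E$ be a short flag basis. There exists $u\in N$ such that $u^{-1}\cdot m$ vanishes on $P$, and for any such $u$ the flag basis $u(E)$ is normal.
\end{thm}

\begin{proof}
Proposition \ref{reduce} applied to the trivial grading and to $m$ provides $u$. The set $u(E)$, with the order of $E$, is a flag basis having the same spaces $L_e$.

Let $X$ be any grading and define $u_X\in N$ by $u_X(e)=e^X$. The coordinates of $u_X^{-1}\cdot m$ are the structure constants in the homogeneous basis $(e^X)$, so this law is supported in $T_X$. By Proposition \ref{reduce} there is $g\in N_X$ such that $gu_X^{-1}\cdot m$ vanishes on $P$. Lemma \ref{unique} gives
$$gu_X^{-1}\cdot m=u^{-1}\cdot m.$$
Hence $J=u_Xg^{-1}u^{-1}$ fixes $m$. It is bijective and preserves composition, so it is an automorphism of $\B$. Now $g^{-1}(e)$ is a combination of elements $e'$ with $|e'|_X=|e|_X$. Therefore $J(u(e))=u_X(g^{-1}(e))$ is $X$-homogeneous.
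\end{proof}

\begin{rem}\label{minimal}
A $\prec$-minimal element of $T$ is never a pivot, since the $D_\xi$ are strictly triangular. If the support of $m$ consists of minimal elements, one may thus take $u=1$. For finite $E$ the proofs above compute $P$ and $u$ by Gaussian elimination and finitely many matrix products.
\end{rem}

\section{Existence of universal gradings}\label{universal}

We now attach a grading to a normal basis $E$. The construction is the usual one for the universal group of a grading, see \cite[Chapter 1]{EK}, carried out with several objects.

Let $\G$ be the groupoid which has the objects of $\B$, a generator $[e]$ parallel to each $e\in E$, and a relation $[c]=[e][f]$ whenever $c$ has non-zero coefficient in $ef$. It is connected. Let $\Gamma_E$ be its group at $b_0$, and choose morphisms $v_b:b_0\to b$ in $\G$ with $v_{b_0}=1$. We declare each $e\in E\cap{}_{b'}\B_b$ to be homogeneous of degree $v_{b'}^{-1}[e]v_b$. The relations show that this defines a grading $U$ of $\B$ by $\Gamma_E$.

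\begin{pro}\label{U}
If $E$ is normal, then $U$ is a universal grading.
\end{pro}

\begin{proof}
A $U$-homogeneous morphism $f$ is a combination of parallel basis elements with a common class in $\G$, which we denote by $[f]$. In this way each $U$-homogeneous walk $w$ has a class $[w]$, and $\deg_Uw=[w]$ if $w$ is closed at $b_0$. Every element of $\Gamma_E$ is the class of a closed walk made of elements of $E$. In particular $U$ is connected.

Let $X$ be a connected grading and let $J$ be given by normality. By \eqref{rigid}, $J(E)$ is a homogeneous basis with degrees $|e|_X$. It has the same structure constants as $E$. Hence $[e]\mapsto|e|_X$ respects the relations of $\G$ and defines a functor $\phi:\G\to\Gamma(X)$. If $f$ is $U$-homogeneous, then $J(f)$ is $X$-homogeneous of degree $\phi[f]$. So $\deg_XJ(w)=\phi[w]$ for each $U$-homogeneous walk, and the restriction of $\phi$ to $\Gamma_E$ is a morphism $U\to X$.

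Let $\mu:U\to X$ be any morphism, given by an automorphism $J'$. Each $J'(e)$ is $X$-homogeneous, and its degree is $|e|_X$ by \eqref{rigid}. Thus $\mu[w]=\phi[w]$ for all closed walks $w$ at $b_0$ made of elements of $E$. This proves uniqueness.
\end{proof}

\begin{thm}\label{main}
Let $\B$ be a connected flag generated $k$-category. Assume that $\car k=0$, or that $\B$ has depth at most $d$ and $\car k>3(d-1)$. Then $\B$ has a normal basis $E$ and a universal grading, and $\Pi_1(\B,b_0)\simeq\Gamma_E$.
\end{thm}

\begin{proof}
Take the flag basis of Lemma \ref{basis}. If $\car k=p>0$, its chains have at most $d$ elements. Along a chain of triples each of the three entries changes at most $d-1$ times, so such a chain has at most $3(d-1)+1$ elements. Since $d\le3(d-1)+1\le p$, the basis is short. Theorem \ref{normalbasis} and Proposition \ref{U} complete the proof.
\end{proof}

For $d=1$ there is no condition on $k$. By Remark \ref{SG} this case includes all Schurian generated categories.

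\section{Quivers with relations}\label{quivers}

In this section $Q$ is a connected locally finite quiver and $\B=kQ/I$. The ideal $I$ is \textbf{admissible}: its elements are combinations of paths of length at least two, and for each vertex it contains all sufficiently long paths starting or ending there. We denote by $R$ the radical of $\B$, which is the ideal generated by the arrows. We assume throughout that
\begin{equation}\label{char}
\car k=0,\qquad\text{or}\qquad\car k=p>0\ \text{ and }\ R^{p-1}=0.
\end{equation}

\begin{lem}\label{radical}
The subspaces ${}_{b'}R^n_b$ are characteristic.
\end{lem}

\begin{proof}
It is enough to consider $n=1$ and $b=b'$. The space ${}_bR_b$ is the maximal ideal of the local algebra ${}_b\B_b$, so automorphisms preserve it. Let $f\in\lambda1_b+{}_bR_b$ be homogeneous of degree $s\ne1$ for some grading. Its minimal polynomial is $(z-\lambda)^r$, and $r\ne0$ in $k$ by \eqref{char}. The component of degree $s^r$ of the equality $(f-\lambda1_b)^r=0$ is a monic polynomial equation of degree $r$ for $f$ with no term in $f^{r-1}$. This polynomial has to be the minimal one, so $r\lambda=0$ and $\lambda=0$. Thus ${}_bR_b$ contains all the components of ${}_b\B_b$ of non-trivial degree, which implies that it is graded.
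\end{proof}

The following criterion reduces the search for flags to the spaces of arrows.

\begin{lem}\label{arrows}
Assume that for all $b$ and $b'$ there is a chain of characteristic subspaces ${}_{b'}R^2_b=S_0\subset\dots\subset S_r={}_{b'}R_b$ with one-dimensional quotients. Then $\B$ is flag generated.
\end{lem}

\begin{proof}
Choose $\alpha_i\in S_i\setminus S_{i-1}$ in each chain. Fix $n\geq1$ and a sequence of $n+1$ vertices from $b$ to $b'$. The corresponding composition $S_{i_n}\cdots S_{i_1}$ is characteristic, and modulo $R^{n+1}$ it is spanned by the $\alpha_{j_n}\cdots\alpha_{j_1}$ with $j_l\le i_l$ for all $l$. Add these compositions to ${}_{b'}R^{n+1}_b$ in lexicographic order, one sequence of vertices after another. The dimension grows by at most one at each step and we reach ${}_{b'}R^n_b$. As ${}_{b'}R_b$ has codimension at most one, ${}_{b'}\B_b$ is flagged.
\end{proof}

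A \textbf{presentation} of $\B$ is a full $k$-functor $\nu:kQ\to\B$ which fixes the objects and has an admissible kernel $I_\nu$. A non-zero element of $I_\nu$, written as a combination of distinct paths, is a \textbf{minimal relation} if no proper non-empty subsum lies in $I_\nu$. The group $\pi_1(Q,I_\nu)$ of \cite{MP} consists of the closed walks of $Q$ at $b_0$, modulo the homotopy generated by cancellation and by identifying the paths which occur in a common minimal relation.

Choose walks $v_b$ in $Q$ from $b_0$ to $b$, with $v_{b_0}$ trivial. For an arrow $\alpha:b\to b'$, give $\nu(\alpha)$ the class of $v_{b'}^{-1}\alpha v_b$ as degree. Since the minimal relations span $I_\nu$, this defines a connected grading $X_\nu$ of $\B$ by $\pi_1(Q,I_\nu)$, as in \cite{Gr}.

\begin{thm}\label{quiver}
Assume \eqref{char}, and assume that $Q$ has at most one arrow from $b$ to $b'$ for all vertices $b$ and $b'$, distinct or not. Then $\B=kQ/I$ has a universal grading. Moreover there is a presentation with kernel $I_0$ such that
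$$\Pi_1(\B,b_0)\simeq\pi_1(Q,I_0),$$
and such that for every presentation $\nu$ the identity on walks induces a surjective group map $\pi_1(Q,I_0)\to\pi_1(Q,I_\nu)$.
\end{thm}

\begin{proof}
For each $n\geq0$ choose paths of length $n$ forming a basis of $R^n/R^{n+1}$, and let $E$ be the set of their images in $\B$. It contains the arrows. Write $\ell(e)$ for the length, and put $e'\prec e$ if $e'$ is parallel to $e$ and longer. An arrow $\alpha:b\to b'$ spans ${}_{b'}R_b$ modulo $R^2$. So if $e$ has length $n\geq1$ and successive vertices $a_0,\dots,a_n$, then
$$L_e={}_{a_n}R_{a_{n-1}}\cdots{}_{a_1}R_{a_0}+{}_{a_n}R^{n+1}_{a_0},$$
while $L_{1_b}={}_b\B_b$. By Lemma \ref{radical}, $E$ is a flag basis.

The function $\ell(c)-\ell(e)-\ell(f)$ is strictly increasing on triples and is non-negative on the support of $m$, hence on $T$. In characteristic $p$ both this function and $\ell$ are at most $p-2$, so $E$ is short. Theorem \ref{normalbasis} gives a normal basis $u(E)$, and Proposition \ref{U} gives a universal grading $U$.

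Define $\nu_0(\alpha)=u(\alpha)$ on arrows. Since $u(\alpha)\in\alpha+R^2$, this is a presentation. Let $I_0$ be its kernel. The $\nu_0(\alpha)$ are $U$-homogeneous, so each walk of $Q$ has a $U$-degree. In an element of $I_0$, the subsum over the paths of a given degree is again in $I_0$. Hence the paths of a minimal relation have equal degrees, and the degree is a group map $\theta:\pi_1(Q,I_0)\to\Gamma(U)$. Each $U$-homogeneous morphism is a combination of images of paths of its own degree. Therefore $\theta$ is surjective.

Let $\nu$ be any presentation and let $\mu:U\to X_\nu$ be the morphism of gradings. For an arrow $\alpha$, the morphism $\nu(\alpha)$ is $X_\nu$-homogeneous and lies in $R\setminus R^2$, that is, in $L_\alpha\setminus L_\alpha^-$. Its degree is therefore $|\alpha|_{X_\nu}$. By the description of $\mu$ in Proposition \ref{U}, the map $\mu\theta$ sends the class of a closed walk of $Q$ to the class of the same walk in $\pi_1(Q,I_\nu)$. This is the required surjection. For $\nu=\nu_0$ it is the identity, so $\theta$ is also injective.
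\end{proof}

\begin{cor}\label{homogeneous}
Under the hypotheses of Theorem \ref{quiver}, if $I$ is homogeneous for the length of paths, then $\Pi_1(\B,b_0)\simeq\pi_1(Q,I)$. In particular, if $I$ is generated by paths, then $\Pi_1(\B,b_0)$ is the fundamental group of the graph of $Q$.
\end{cor}

\begin{proof}
The function $\ell(c)-\ell(e)-\ell(f)$ vanishes on the support of $m$, so this support consists of minimal elements of $T$. By Remark \ref{minimal} we may take $u=1$, and then $I_0=I$.
\end{proof}

\begin{cor}
Let $\car k=0$. The category $kQ/I$ has a universal grading for every admissible $I$ if and only if $Q$ has no multiple arrows.
\end{cor}

\begin{proof}
One implication is Theorem \ref{quiver}. For the other we adapt the argument given for the Kronecker category in \cite{CRS14}. Let $\alpha\ne\beta$ be parallel arrows and let $I$ be generated by all the paths of length two. The grading of this presentation has as structural group the fundamental group of the graph. Its homogeneous morphisms are the non-zero multiples of the arrows and of the identities. Exchanging $\alpha$ and $\beta$ gives an endomorphism of this grading, which is not the identity because it changes the sign of the integral homology class $\alpha-\beta$. By Lemma \ref{basic} there is no universal grading.
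\end{proof}

\section{A partial converse}\label{necessity}

In this section $k$ is algebraically closed of characteristic zero, and $\B$ has finitely many objects and finite-dimensional morphism spaces. Its automorphisms form a linear algebraic group $G$, whose Lie algebra consists of the derivations of $\B$. We use standard facts on algebraic groups from \cite{Hu}. In particular, a connected group with trivial Weyl group is solvable, and it is then the product of any maximal torus and its unipotent radical.

\begin{pro}\label{trig}
Let $U$ be a universal grading. Let $\Delta$ be the group of automorphisms acting by a scalar on each homogeneous component of $U$, and let $G_u$ be the unipotent radical of $G$. Then $G=\Delta G_u$. Consequently every finite-dimensional rational $G$-module has a complete flag of submodules.
\end{pro}

\begin{proof}
The weight spaces of a diagonalizable subgroup $H$ of $G$ form a grading by the characters of $H$. By Lemma \ref{basic} and universality, some $J\in G$ sends all $U$-homogeneous morphisms to weight vectors. Then $J^{-1}HJ\subseteq\Delta$. In particular $\Delta$ contains a conjugate of each semisimple element, and it contains a maximal torus of $G$.

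Let now $H\subseteq\Delta$ be such a torus, and let $J$ normalize $H$. It sends the weight $\chi$ to the weight $h\mapsto\chi(J^{-1}hJ)$, so it induces an endomorphism of the connected grading associated with the weight grading. By Lemma \ref{basic} it fixes the degrees of all the closed walks at $b_0$. For $h\in H$ these characters are therefore trivial on $z(h)=J^{-1}hJh^{-1}$. The quotient of two weights of the same morphism space is one of these characters. Hence $z(h)$ acts by a scalar on each morphism space and is central in $G$. It follows that $J^{-n}hJ^n=z(h)^nh$ for all $n\geq1$. The centralizer of $H$ has finite index in its normalizer, so for some $n$ we have $z(h)^n=1$ for all $h$. Since $H$ is connected, $z(h)=1$.

The Weyl group of the identity component $G^\circ$ is thus trivial, and $G^\circ=HG_u$. In characteristic zero unipotent elements lie in $G^\circ$, so each element of $G/G^\circ$ is the image of a semisimple element. This finite group is then the union of the conjugates of the image of $\Delta$. A proper subgroup of a finite group never has this property, whence $G=\Delta G^\circ=\Delta G_u$.

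In a non-zero module the vectors fixed by $G_u$ form a non-zero submodule, which contains a common eigenvector of $\Delta$. The last assertion follows by induction on the dimension.
\end{proof}

\begin{thm}\label{converse}
Under the hypotheses of this section, assume one of the following:
\begin{enumerate}
\item the group $\Pi_1(\B,b_0)$ is abelian;
\item $\B=kQ/I$ with $I$ admissible, and $Q$ has at most two arrows from $b$ to $b'$ for all vertices $b$ and $b'$.
\end{enumerate}
Then $\B$ has a universal grading if and only if it is flag generated.
\end{thm}

\begin{proof}
By Theorem \ref{main} we only need to show that $\B$ is flag generated when a universal grading $U$ exists. Note first that a $G$-stable and $U$-graded subspace is characteristic. Indeed, for each grading $X$ some automorphism sends a $U$-homogeneous basis of this subspace to an $X$-homogeneous basis of it.

In the first case the characters $\Gamma(U)\to k^*$ separate the elements of $\Gamma(U)$, and they act on $\B$ by automorphisms. So every $G$-stable subspace is $U$-graded. By Proposition \ref{trig} all the morphism spaces are flagged.

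In the second case we use Lemma \ref{arrows}. It suffices to find a $G$-stable and $U$-graded line in each two-dimensional space $V={}_{b'}R_b/{}_{b'}R^2_b$. Proposition \ref{trig} provides a $G$-stable line $K$. Suppose that $K$ is not graded. Then $V=V_1\oplus V_2$ with lines of distinct degrees, and $K$ is spanned by $v_1+v_2$ with $0\ne v_i\in V_i$. An operator preserving the three lines $K$, $V_1$ and $V_2$ is a scalar. In particular $\Delta$ acts on $V$ by scalars.

Let $\xi$ belong to the Lie algebra of $G_u$. It is nilpotent on $V$, so it annihilates $K$. Its part $\xi^0$ which preserves $U$-degrees is again a derivation, as one sees by taking the component of degree $\deg_Uf'\deg_Uf$ in $\xi(f'f)=\xi(f')f+f'\xi(f)$. Thus $\xi^0$ preserves the three lines and is a scalar on $V$. It has the same trace on $V$ as $\xi$, so this scalar is zero. Therefore $\xi(v_1)\in V_2$ and $\xi(v_2)\in V_1$, and $\xi(v_1+v_2)=0$ forces $\xi=0$ on $V$. We conclude that $G=\Delta G_u$ acts on $V$ by scalars, and $V_1$ is a line as required.
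\end{proof}

Three parallel arrows give a wild quotient, so the second case covers the basic connected algebras of finite or tame representation type.

\section{Examples}

The first two examples are in characteristic zero. They are not Schurian generated, and they satisfy the hypotheses of neither \cite{LM07} nor \cite{LM08}. The remaining ones concern the bounds on the characteristic.

\subsection{Two loops joined by an arrow}

Let $Q$ have a loop $\beta$ at $b_0$, an arrow $\alpha:b_0\to b_1$ and a loop $\gamma$ at $b_1$. For $1\le r<n-1$ let $I$ be generated by
$$\beta^n,\qquad\gamma^n,\qquad\gamma^r\alpha-\alpha\beta^r-\alpha\beta^{r+1}.$$
The group $\pi_1(Q,I)$ is cyclic of order $r$. If we take $\beta(1+\beta)^{1/r}$ as the new loop at $b_0$, the last relation becomes $\gamma^r\alpha-\alpha\beta^r$. By Corollary \ref{homogeneous},
$$\Pi_1(kQ/I,b_0)\simeq\langle\,\beta,\gamma\mid\beta^r=\gamma^r\,\rangle.$$
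For $r=2$ this is the fundamental group of the Klein bottle.

\subsection{Multiple arrows}

Let $Q$ have arrows $\alpha_1,\dots,\alpha_n$ from $b_0$ to $b_1$, and arrows $\gamma_1,\dots,\gamma_{n-1}$ from $b_1$ to $n-1$ further distinct vertices. We impose $\gamma_i\alpha_j=0$ for $j\le i$. The span of $\alpha_1,\dots,\alpha_i$ is the annihilator of the characteristic line $k\gamma_i$, so it is characteristic.

Give $\alpha_j$ and $\gamma_i\alpha_j$ the weight $\omega=j$, and give the other paths the weight $0$. The non-zero paths form a flag basis when parallel paths are ordered by weight. The function $\omega(e)+\omega(f)-\omega(c)$ is strictly increasing on triples and vanishes on the support of $m$. By Remark \ref{minimal} this basis is normal. The groupoid $\G$ is free on $Q$, so there is a universal grading and $\Pi_1$ is free of rank $n-1$. For $n=2$ the full subcategory on $b_0$ and $b_1$ is the Kronecker category, which has no universal grading \cite{CRS14}.

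\subsection{Small characteristic}

Let $\car k=p>0$. The algebra $k[z]/(z^p)$ has no versal grading, see \cite[Section 6.4]{CRS14}. Its quiver is a single loop and $R^p=0$. Hence the exponent $p-1$ in \eqref{char} cannot be raised.

There are also flag generated categories without a versal grading. For $p=2$ the following algebra is due to Le Meur \cite{LM05}, who indicates that a sequence of $p$ bypasses gives similar examples for each $p$.

For $1\le i\le p$ take an arrow $\alpha_i:b_{i-1}\to b_i$ and a parallel path $w_i$ of length two through a new vertex. Consider the linear map ${}_{b_p}(kQ)_{b_0}\to k[z]/(z^p)$ which sends a path containing exactly $j$ of the arrows $\alpha_i$ to $z^j$. Its kernel $I$ is an admissible ideal. In $\B=kQ/I$ the arrows of the $w_i$ span one-dimensional morphism spaces, and $kw_i\subset k\alpha_i+kw_i$ is a characteristic flag. So $\B$ is flag generated. By induction, a path containing $j$ of the arrows $\alpha_i$ lies in $F_{j+1}$. Since $\alpha_p\cdots\alpha_1=0$, the depth is at most $p$.

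Let the arrows of the $w_i$ have degree $0$. There is a connected grading $X$ by $\mathbb Z$ in which the $\alpha_i$ have degree $1$. Since $(1+z)^p=1$, there is also a connected grading $Y$ by $\mathbb Z/p$ in which the $\alpha_i+w_i$ have degree $1$.

An automorphism sends $\alpha_i$ to $\lambda_i\alpha_i+\kappa_iw_i$ with $\lambda_i\ne0$. The relation $\alpha_p\cdots\alpha_1=0$ implies that $z^p$ divides $\prod_i(\lambda_iz+\kappa_i)$, so all the $\kappa_i$ vanish. Thus automorphisms preserve both $k\alpha_1$ and $kw_1$. If $V$ were a versal grading, a morphism $V\to X$ would show that $\alpha_1$ is $V$-homogeneous. A morphism $V\to Y$ would then show that $\alpha_1$ is $Y$-homogeneous, which is false. Consequently the inequality $\car k>3(d-1)$ in Theorem \ref{main} cannot be replaced by $\car k\ge d$.

\begin{thebibliography}{99}
\footnotesize

\bibitem{BR} B. Briggs, L. Rubio y Degrassi, Maximal tori in $HH^1$ and the fundamental group. arXiv:2109.03704.

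\bibitem{BC} J. C. Bustamante, D. Castonguay, A remark to ``A note on the fundamental group of a triangular algebra'', by F. Xu. arXiv:0904.0651.

\bibitem{CRS14} C. Cibils, M. J. Redondo, A. Solotar, On universal gradings, versal gradings and Schurian generated categories. J. Noncommut. Geom. 8 (2014), 1101--1122.

\bibitem{CG} L. Corwin, F. P. Greenleaf, Representations of nilpotent Lie groups and their applications, Part I. Cambridge University Press, 1990.

\bibitem{EK} A. Elduque, M. Kochetov, Gradings on simple Lie algebras. Mathematical Surveys and Monographs 189, American Mathematical Society, 2013.

\bibitem{Gr} E. L. Green, Graphs with relations, coverings and group-graded algebras. Trans. Amer. Math. Soc. 279 (1983), 297--310.

\bibitem{Hu} J. E. Humphreys, Linear algebraic groups. Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem{LM05} P. Le Meur, The fundamental group of a triangular algebra without double bypasses. C. R. Math. Acad. Sci. Paris 341 (2005), 211--216.

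\bibitem{LM07} P. Le Meur, The universal cover of an algebra without double bypass. J. Algebra 312 (2007), 330--353.

\bibitem{LM08} P. Le Meur, The universal cover of a monomial triangular algebra without multiple arrows. J. Algebra Appl. 7 (2008); arXiv:math/0701282.

\bibitem{MP} R. Mart\'\i nez-Villa, J. A. de la Pe\~na, The universal cover of a quiver with relations. J. Pure Appl. Algebra 30 (1983), 277--292.

\bibitem{Mo} G. D. Mostow, Fully reducible subgroups of algebraic groups. Amer. J. Math. 78 (1956), 200--221.

\end{thebibliography}

\end{document}
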